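\documentclass[12pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}

\newcommand{\dist}{\textup{\textsf{d}}}
\newcommand{\gate}{\mathfrak{g}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hyperbolicity without disc diagrams]
{Hyperbolicity in cubical small-cancellation without disc diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Arenas, Jankiewicz and Wise that a
compact $C(14)$ cubical presentation $\langle X\mid Y_1,\dots,Y_s\rangle$
defines a hyperbolic group when $\pi_1X$ is hyperbolic. The proof lifts bigons
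to a cone-off of $\widetilde X$ by peak reduction. It uses neither disc
diagrams nor any form of Greendlinger's Lemma.
\end{abstract}

\maketitle

\section{Introduction}

A cubical presentation $X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ describes a
group by means of a non-positively curved cube complex $X$ and local isometries
$Y_i\to X$: one starts from $\pi_1X$ and kills the subgroups $\pi_1Y_i$.
Ordinary presentations are the case in which $X$ is a bouquet of circles and
the $Y_i$ are cycles. Wise~\cite{Wise} extended small-cancellation theory to
this setting, where a \emph{piece} records an overlap of a relator with another
relator or with the carrier of a hyperplane. The metric condition $C'(\alpha)$
limits the length of each piece. The non-metric condition $C(p)$ only asks that
at least $p$ pieces be needed to form an essential loop in a relator.

Suppose that the complexes are compact and that $\pi_1X$ is hyperbolic. Wise
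showed that $\pi_1X^*$ is then hyperbolic under the $C'(\frac1{14})$
condition~\cite[Thm~4.7]{Wise}. Arenas, Jankiewicz and Wise~\cite{AJW} removed
the metric hypothesis, obtaining a cubical counterpart of the hyperbolicity of
finitely presented $C(7)$ groups. We give a simpler proof of their theorem.

\begin{mainthm}
Let $X$ be a compact non-positively curved cube complex with $\pi_1X$
hyperbolic. If $Y_1,\dots,Y_s$ are compact and
$X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ is a $C(p)$ cubical presentation for
some $p\geq14$, then $\pi_1X^*$ is hyperbolic.
\end{mainthm}

The proof in~\cite{AJW}, the only earlier one that we know of, rests on the
cubical Greendlinger Lemma~\cite{Wise,Jan}, itself a substantial theorem. It
fills a bigon with a disc diagram, follows several paths through a sequence of
reduction moves, and analyses dual curves to show that the middle of the
diagram is a ladder. We need none of these steps, and we quote no theorem of
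small-cancellation theory. The inputs are the basic properties of gate maps and
the three general facts about hyperbolic graphs in Section~\ref{sec:hyp}.

\subsection{Proof strategy}
We build a hyperbolic graph $\Gamma$ from $\widetilde X$ by coning off the
relators and giving every piece length one. Its quotient $\overline\Gamma$ by
the kernel of $\pi_1X\to\pi_1X^*$ is quasi-isometric to $\pi_1X^*$. The task is
to lift bigons from $\overline\Gamma$ to $\Gamma$, where they are thin.

For a relator $Y\subseteq\widetilde X$, let $\dist_Y(u,v)$ count the pieces
needed to join the projections of $u$ and $v$ to $Y$. In the classical case $Y$
is a line in a tree, and $\dist_Y(u,v)$ is the number of pieces needed to cover
$[u,v]\cap Y$. A geodesic of $\Gamma$ from $u$ to $v$ must pass through a
cone-vertex over $Y$ once $\dist_Y(u,v)>5$, and it can then be bent there
without changing its image in $\overline\Gamma$. We use bending to bring the
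endpoints of lifts together. An obstruction would give an essential loop in a
relator made of at most $5+5+3=13$ pieces.

Giving pieces length one is the idea of~\cite{AJW}, and the use of Papasoglu's
bigon criterion comes from~\cite{Wise,AJW}. Relators are coned off for related
purposes in~\cite{GS,AH}. Lifting polygons by bending is due to Dahmani, Hagen
and Sisto~\cite{DHS}; see also Clay and Mangahas~\cite{CM}. Those two papers
assume sufficiently large constants, and find their bends using a structure
theorem for the kernel. We replace this by a direct induction
(Proposition~\ref{prop:link}), in the style of Whitehead's peak
reduction~\cite{Wh} and Newman's diamond lemma~\cite{New}.

\subsection{Structure of the paper}
Sections~\ref{sec:cub} and~\ref{sec:hyp} fix the definitions and collect the
background. Section~\ref{sec:cone} introduces $\Gamma$ and bounds the
projections of its geodesics. Section~\ref{sec:proof} contains the lifting
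argument and the proof of Theorem~\ref{thm:main}.

\section{Cubical background}\label{sec:cub}

\subsection{Non-positively curved cube complexes}
Let $X$ be a connected non-positively curved cube complex, let $G=\pi_1X$, and
let $V$ be the vertex set of the CAT(0) cube complex $\widetilde X$. Geodesics
in $\widetilde X$ are combinatorial. We write $\W(u,v)$ for the set of
hyperplanes separating two vertices $u,v$, and $\W(A)$ for the set of
hyperplanes crossing a subcomplex $A$. The carrier $N(H)$ of a hyperplane $H$
is convex. So is the \emph{interval} $I(u,v)$, the subcomplex spanned by the
vertices on geodesics from $u$ to $v$.

A convex subcomplex $A$ has a unique vertex $\gate_A(u)$ nearest to a given
$u\in V$, called its \emph{gate}. The following facts about convex subcomplexes
$A,B$ are standard; see \cite[\S13]{HW} and \cite[\S2]{Gen} for gates.
\begin{enumerate}[label=(G\arabic*)]
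\item\label{G1} Each hyperplane in $\W(u,\gate_A(u))$ separates $u$ from $A$,
and $\W(\gate_A(u),\gate_A(v))=\W(u,v)\cap\W(A)$.
\item\label{G2} If $A$ meets $B$, then $\gate_A$ sends the vertices of $B$ into
$A\cap B$, and consequently $\W(A\cap B)=\W(A)\cap\W(B)$.
\item\label{G3} If $\W(u,v)\subseteq\W(A)$, then each geodesic from $u$ to $v$
is parallel to a path in $A$.
\end{enumerate}
Here two paths are \emph{parallel} if they are opposite sides of a rectangular
grid of squares, possibly of width zero. To see~\ref{G3}, let $a$ run along the
given geodesic and $b$ along a geodesic from $u$ to $\gate_A(u)$. By~\ref{G1},
the median of $a$, $b$ and $\gate_A(v)$ is separated from $u$ by exactly
$\W(u,a)\sqcup\W(u,b)$. These medians therefore form a grid, and its side
$b=\gate_A(u)$ lies in $A$ by convexity.

\subsection{Cubical presentations}
A \emph{cubical presentation} $\langle X\mid Y_1,\dots,Y_s\rangle$ is a family
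of local isometries $Y_i\to X$ from connected non-positively curved cube
complexes. Attaching a cone to $X$ along each of them gives the space $X^*$.

After choosing basepoints, $\pi_1Y_i$ is a subgroup of $G$ and $\widetilde Y_i$
is a convex subcomplex of $\widetilde X$. By a \emph{relator} we mean a
translate $Y=g\widetilde Y_i$ with $g\in G$, together with its group
$K_Y=g(\pi_1Y_i)g^{-1}$. Two relators are equal if they have the same index
$i$, subcomplex and group. This is the usual convention of identifying
elevations that differ by an automorphism of $Y_i$ over $X$. Let $K$ be the
subgroup generated by all the $K_Y$. It is normal, and $\pi_1X^*=G/K$.

\subsection{Cubical small-cancellation}
We use the definitions of~\cite[\S2.4]{AJW}, lifted to $\widetilde X$. An
\emph{abstract contiguous piece} in a relator $Y$ is a nonempty intersection
$Y\cap Y'$ with a different relator, or $Y\cap N(H)$ with $H$ a hyperplane
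disjoint from $Y$. A \emph{piece} is a path parallel to a path in an abstract
contiguous piece. The presentation is $C(p)$ if no essential closed path in any
$Y_i$ lifts to a concatenation of fewer than $p$ pieces. Since $C(p)$ implies
$C(14)$ for $p\geq14$, \emph{we assume from now on that $X^*$ is $C(14)$ and
that $X,Y_1,\dots,Y_s$ are compact.}

Call a set of hyperplanes \emph{small} if it is empty or is contained in
$\W(P)$ for some abstract contiguous piece $P$. By~\ref{G3}, if $\W(u,v)$ is
small and nonempty, then every geodesic from $u$ to $v$ is a piece. The next
lemma is a form of Wise's observation that contiguous pieces control all
overlaps~\cite{Wise}.

\begin{lem}\label{lem:small}
Let $Y$ be a relator, and let $A$ be either a different relator or a convex
subcomplex disjoint from $Y$. Then $\W(A)\cap\W(Y)$ is small.
\end{lem}

\begin{proof}
If $A$ is a relator meeting $Y$, apply~\ref{G2}. Otherwise choose vertices
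$a\in A$ and $b\in Y$ at minimal distance, so that each is the gate of the
other. Let $H$ be dual to the first edge of a geodesic from $b$ to $a$. Then
$b\in N(H)$, and $H$ separates $A$ from $Y$ by~\ref{G1}. A hyperplane crossing
both $A$ and $Y$ must cross $H$, so by~\ref{G2} it crosses the abstract
contiguous piece $Y\cap N(H)$.
\end{proof}

\begin{defn}
For a relator $Y$ and $u,v\in V$, let $\dist_Y(u,v)$ be the least $n$ for which
there are vertices $\gate_Y(u)=a_0,a_1,\dots,a_n=\gate_Y(v)$ of $Y$ with every
$\W(a_{j-1},a_j)$ small. If there is no such $n$, put $\dist_Y(u,v)=\infty$.
\end{defn}

The function $\dist_Y$ is symmetric and satisfies the triangle inequality.
By~\ref{G1}, we have $\dist_Y(u,v)\leq1$ whenever $\W(u,v)\cap\W(Y)$ is small.

\begin{lem}\label{lem:14}
If $u\in V$ and $1\neq h\in K_Y$, then $\dist_Y(u,hu)\geq14$. Moreover, small
sets have uniformly bounded cardinality.
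\end{lem}

\begin{proof}
Since $\gate_Y(hu)=h\gate_Y(u)$, any path in $Y$ between the two gates projects
to an essential closed path in $K_Y\backslash Y=Y_i$. Thus $C(14)$ gives the
first claim. Any two vertices $u,v$ of an abstract contiguous piece $P$ in $Y$
have $\dist_Y(u,v)\leq1$, so $P^{(0)}$ injects into the finite set $Y_i^{(0)}$.
This bounds the number of edges of $P$, and hence $|\W(P)|$.
\end{proof}

\section{Hyperbolic background}\label{sec:hyp}

The graphs in this section are connected, with edges of length one.
Propositions~\ref{prop:bigon} and~\ref{prop:morse} also apply to graphs with
edges of lengths $1$ and $\frac12$, after subdividing and rescaling.

\begin{prop}[{Papasoglu \cite[Thm~1.4]{Pap}; see also
\cite[Prop~4.6]{Wise}}]\label{prop:bigon}
A graph is hyperbolic if there is a uniform bound on the Hausdorff distance
between geodesics with the same endpoints. Here the endpoints range over all
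points of the graph.
\end{prop}

The second fact is a special case of a result of Kapovich and Rafi.

\begin{prop}[{\cite[Prop~2.5]{KR}}]\label{prop:KR}
Let $\Lambda'$ be obtained by adding edges to a hyperbolic graph $\Lambda$.
Suppose that the geodesics of $\Lambda$ whose endpoints are adjacent in
$\Lambda'$ have uniformly bounded diameter in $\Lambda'$. Then $\Lambda'$ is
hyperbolic.
\end{prop}

The \emph{excess} of a path is its length minus the distance between its
endpoints. A path of excess at most $e$ is a $(1,e)$-quasigeodesic, so the
Morse Lemma gives the third fact.

\begin{prop}[{\cite[Thm~III.H.1.7]{BH}}]\label{prop:morse}
Given a hyperbolic graph and $e\geq0$, there is $R$ such that any two paths of
excess at most $e$ with the same endpoints are at Hausdorff distance at most
$R$.
\end{prop}

\section{The coned-off piece metric}\label{sec:cone}

\begin{defn}
The vertices of the graph $\Gamma$ are the elements of $V$, together with a
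\emph{cone-vertex} for each $i$ and each coset $g\pi_1Y_i$. We say that this
cone-vertex lies \emph{over} the relator $g\widetilde Y_i$. There are two kinds
of edges.
\begin{itemize}
\item Each cone-vertex over $Y$ is joined to each vertex of $Y$ by an edge of
length $\frac12$.
\item Distinct $u,v\in V$ that lie in no common relator are joined by an edge
of length $1$ if they span a $1$-cube or if $\W(u,v)$ is small.
\end{itemize}
Let $\rho$ be the path metric of $\Gamma$. Put
$\overline\Gamma=K\backslash\Gamma$ and $\overline V=K\backslash V$.
\end{defn}

From now on, a \emph{path} in $\Gamma$ or $\overline\Gamma$ is an edge path
with endpoints in $V$ or $\overline V$. It is a concatenation of \emph{steps}
of length one, each being a single edge or a pair of edges through a
cone-vertex. For $u,v\in V$ we have $\rho(u,v)\leq1$ exactly when $u,v$ lie in
a common relator, or $|\W(u,v)|=1$, or $\W(u,v)$ is small.

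The group $G$ acts on $\Gamma$. It acts freely on $V$ and is torsion-free, so
it inverts no edge. Hence a cone-vertex over $Y$ has stabiliser $K_Y$, and
every other point of $\Gamma$ has trivial stabiliser.

\begin{lem}\label{lem:mono}
If $w$ is a vertex of $I(u,v)$, then $\rho(u,w)\leq\rho(u,v)$.
\end{lem}

\begin{proof}
Let $A=I(u,w)$, so that $\gate_A(u)=u$ and $\gate_A(v)=w$. It suffices to show
that $\rho(\gate_A(a),\gate_A(b))\leq1$ whenever $a,b\in V$ and
$\rho(a,b)\leq1$. If $\W(a,b)$ is small or a singleton, this follows
from~\ref{G1}. So let $a,b$ lie in a relator $Y$. If $Y$ meets $A$, both gates
lie in $Y$ by~\ref{G2}. If not, the hyperplanes separating the gates lie in
$\W(A)\cap\W(Y)$, which is small by Lemma~\ref{lem:small}.
\end{proof}

\begin{prop}\label{prop:graphs}
The graph $\overline\Gamma$ is locally finite and quasi-isometric to
$\pi_1X^*$. If $G$ is hyperbolic, then so is $\Gamma$.
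\end{prop}

\begin{proof}
By compactness and the bound on small sets, $\Gamma$ has finitely many
$G$-orbits of edges. All point stabilisers lie in $K$, so $G/K$ acts freely on
the connected graph $\overline\Gamma$, with quotient a finite graph. This
proves the first statement.

Add edges to $\widetilde X^{(1)}$ so that $u,v\in V$ are adjacent exactly when
$\rho(u,v)=1$. The resulting graph induces the metric $\rho$ on $V$, so it is
quasi-isometric to $\Gamma$. If $G$ is hyperbolic, then so is
$\widetilde X^{(1)}$, and Proposition~\ref{prop:KR} applies by
Lemma~\ref{lem:mono}.
\end{proof}

We write $\rho(u,Y)$ for the distance from $u$ to the vertex set of $Y$. The
last part of the next lemma is a bounded geodesic image property.

\begin{lem}\label{lem:proj}
Let $Y$ be a relator and let $u,v\in V$.
\begin{enumerate}
\item\label{p:step} If $u,v$ lie in a common relator different from $Y$, or are
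joined by an edge of $\Gamma$, then $\dist_Y(u,v)\leq1$.
\item\label{p:ball} If $\rho(u,v)<\rho(u,Y)$, then $\dist_Y(u,v)\leq1$.
\item\label{p:geod} If some geodesic of $\Gamma$ from $u$ to $v$ contains no
cone-vertex over $Y$, then $\dist_Y(u,v)\leq5$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{p:step} This is clear if $\W(u,v)$ is small. It follows from
Lemma~\ref{lem:small} if $u,v$ lie in another relator or span a $1$-cube
disjoint from $Y$. As no edge of $\Gamma$ has both ends in $Y$, there remains
only a $1$-cube with exactly one end in $Y$. That end is the gate of both $u$
and $v$.

\eqref{p:ball} The interval $I(u,v)$ is disjoint from $Y$ by
Lemma~\ref{lem:mono}. Apply Lemma~\ref{lem:small} with $A=I(u,v)$.

\eqref{p:geod} The geodesic has length at most $\rho(u,Y)+1+\rho(v,Y)$. We can
therefore cut it into three paths, possibly trivial, of lengths at most
\[
\max\{\rho(u,Y)-1,\,0\},\qquad 3,\qquad \max\{\rho(v,Y)-1,\,0\}.
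\]
By~\eqref{p:ball}, the first and the last each contribute at most $1$ to
$\dist_Y(u,v)$. By~\eqref{p:step}, so does each step of the middle path.
\end{proof}

\section{Proof of hyperbolicity}\label{sec:proof}

\begin{thm}[Arenas--Jankiewicz--Wise]\label{thm:main}
Let $X$ be a compact non-positively curved cube complex with $\pi_1X$
hyperbolic. If $Y_1,\dots,Y_s$ are compact and
$X^*=\langle X\mid Y_1,\dots,Y_s\rangle$ is a $C(p)$ cubical presentation for
some $p\geq14$, then $\pi_1X^*$ is hyperbolic.
\end{thm}

A path in $\overline\Gamma$ can be lifted to $\Gamma$, one edge at a time, from
any lift of its initial vertex. We first describe the choices involved.

\begin{construction}[Bending]\label{const:bend}
Suppose that a step of a path $\lambda$ in $\Gamma$ passes through a
cone-vertex $c$ over $Y$, and let $h\in K_Y$. To \emph{bend} $\lambda$ there by
$h$ is to apply $h$ to the part of $\lambda$ after this visit to $c$. Since
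$hc=c$, the result is a path with the same initial vertex and the same image in
$\overline\Gamma$. If $\lambda$ ends at $y$, the bent path ends at $hy$.

Conversely, the description of stabilisers in Section~\ref{sec:cone} shows:
\begin{itemize}
\item[$(\ast)$] Two distinct steps with the same initial vertex and the same
image in $\overline\Gamma$ pass through the same cone-vertex, and differ by a
bend there.
\end{itemize}
Indeed, an element of $K$ carrying the first edge of one step to that of the
other fixes a vertex of $V$, so the first edges agree. An element carrying one
second edge to the other then fixes the cone-vertex.
\end{construction}

Call two paths in $\overline\Gamma$ \emph{linked} if they have lifts with the
same initial vertex and the same terminal vertex. As $\overline\Gamma$ is
locally finite, the paths between two given vertices can be listed in order of
length.

\begin{prop}\label{prop:link}
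Let $\bar x,\bar y\in\overline V$, and let $\gamma_1,\gamma_2,\dots$ be any
list of all the paths from $\bar x$ to $\bar y$ in order of non-decreasing
length. Then each $\gamma_m$ with $m\geq2$ is linked to an earlier path in the
list.
\end{prop}

Fix $x\in V$ above $\bar x$. All lifts of the $\gamma_k$ will start at $x$. Let
$F\subseteq V$ be the $K$-orbit above $\bar y$, and let $E_k\subseteq F$ be the
set of terminal vertices of lifts of $\gamma_k$. The \emph{rank} of $y\in F$ is
\[
\rk(y)=\min\{k : y\in E_k\}.
\]
The image of a geodesic from $x$ to $y$ occurs in the list. So the rank is
defined, and \emph{every lift of $\gamma_{\rk(y)}$ that ends at $y$ is a
geodesic}.

A \emph{move} replaces $y\in F$ by $hy$, where $h\in K_Y$ for some relator $Y$.
Since the $K_Y$ generate $K$, any two vertices of $F$ are joined by a sequence
of moves. The plan is to lower the ranks along such a sequence. The first lemma
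examines the two sides of a peak, and the second finds a way around it.

\begin{lem}\label{lem:side}
Let $y\in F$ and $h\in K_Y$, and suppose that $\rk(y)<\rk(hy)=k$. Then
$\dist_Y(x,y)\leq5$ and $y\in E_k$.
\end{lem}

\begin{proof}
Take a lift of $\gamma_{\rk(y)}$ ending at $y$. It contains no cone-vertex over
$Y$, since bending by $h$ would give $\rk(hy)\leq\rk(y)$. It is a geodesic, so
$\dist_Y(x,y)\leq5$ by Lemma~\ref{lem:proj}\eqref{p:geod}. Lemma~\ref{lem:14}
now gives $\dist_Y(x,hy)\geq9$. A lift of $\gamma_k$ ending at $hy$ is also a
geodesic, so it does contain a cone-vertex over $Y$. Bending it by $h^{-1}$
shows that $y\in E_k$.
\end{proof}

\begin{lem}\label{lem:around}
Any two vertices $y,y'\in E_k$ of rank less than $k$ are joined by a sequence
of moves through vertices of rank less than $k$.
\end{lem}

\begin{proof}
Let $\lambda,\lambda'$ be lifts of $\gamma_k$ ending at $y,y'$, and let $n$ be
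their length. We use downward induction on the number of initial steps that
they share. If this is $n$, then $y=y'$. Otherwise, suppose that they first
differ in the $j$th step.

By $(\ast)$, both $j$th steps pass through a cone-vertex $c$ over some relator
$Y$, and there is $1\neq h\in K_Y$ with the following properties. Bending
$\lambda$ there by $h$ gives a lift $\mu$ that ends at $hy$ and shares its
first $j$ steps with $\lambda'$. Bending $\lambda'$ there by $h^{-1}$ gives a
lift $\mu'$ that ends at $h^{-1}y'$ and shares its first $j$ steps with
$\lambda$. If $\rk(hy)<k$, we move $y$ to $hy$ and apply the inductive
hypothesis to $\mu,\lambda'$. If $\rk(h^{-1}y')<k$, we likewise use
$\lambda,\mu'$.

It remains to rule out the case $\rk(hy)=\rk(h^{-1}y')=k$. In this case
Lemma~\ref{lem:side} gives $\dist_Y(x,y)\leq5$ and $\dist_Y(x,y')\leq5$. We
claim that
\[
\dist_Y(y',hy)\leq3 .
\]
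If $j=n$, then $y'=hy$, so assume that $j<n$. The paths $\mu,\mu'$ are
geodesics, because their terminal vertices have rank $k$. Hence $hy$ and
$h^{-1}y'$ are at distance $n-j+\frac12$ from $c$. Since $h$ fixes $c$, so is
$y'$, and therefore
\[
\rho(hy,Y)=\rho(y',Y)=n-j .
\]
Let $v,v'$ be the vertices reached by $\mu,\lambda'$ after $j+1$ steps. Both
$\rho(hy,v)$ and $\rho(y',v')$ are at most $n-j-1$. Thus $v,v'\notin Y$, and
Lemma~\ref{lem:proj}\eqref{p:ball} gives $\dist_Y(hy,v)\leq1$ and
$\dist_Y(y',v')\leq1$. By $(\ast)$, applied to the $(j+1)$st steps of $\mu$ and
$\lambda'$, the vertices $v,v'$ are equal or lie in a common relator. That
relator is not $Y$, so $\dist_Y(v,v')\leq1$ by
Lemma~\ref{lem:proj}\eqref{p:step}. This proves the claim.

We conclude that
\[
\dist_Y(y,hy)\leq\dist_Y(y,x)+\dist_Y(x,y')+\dist_Y(y',hy)\leq5+5+3=13,
\]
contradicting Lemma~\ref{lem:14}.
\end{proof}

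\begin{proof}[Proof of Proposition~\ref{prop:link}]
We must find a vertex of $E_m$ of rank less than $m$. Pick $y_1\in E_1$ and
$y_m\in E_m$; we may assume that $\rk(y_m)=m$. Join $y_1$ to $y_m$ by a
sequence of moves in which the largest rank $k$ is as small as possible.

Suppose that $k>m$. Then each maximal run of consecutive terms of rank $k$ is
preceded and followed by terms of smaller rank. These two terms lie in $E_k$ by
Lemma~\ref{lem:side}, so Lemma~\ref{lem:around} lets us replace the run by
terms of rank less than $k$. Doing this for every run contradicts the choice of
$k$.

Thus $k=m$. The term just before the first term of rank $m$ has rank less than
$m$, and it lies in $E_m$ by Lemma~\ref{lem:side}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:graphs}, the graph $\Gamma$ is hyperbolic, and it
suffices to show that $\overline\Gamma$ is hyperbolic. We draw two consequences
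from Proposition~\ref{prop:link}, for paths in $\overline\Gamma$ between given
$\bar x,\bar y\in\overline V$.
\begin{enumerate}[(a)]
\item Any two geodesics are linked. To see this, list them first.
\item Any path that is not a geodesic is linked to a strictly shorter path. To
see this, list it first among the paths of its length.
\end{enumerate}

Let $R$ be given by Proposition~\ref{prop:morse} for $\Gamma$ and $e=4$. The
map $\Gamma\to\overline\Gamma$ preserves lengths of paths and does not increase
distances, so lifting a path does not increase its excess. Hence linked paths
of excess at most $4$ are at Hausdorff distance at most $R$. By~(b), at most
four such links lead from a path of excess at most $4$ to a geodesic. Together
with~(a), this shows that any two paths from $\bar x$ to $\bar y$ of excess at
most $4$ are at Hausdorff distance at most $9R$.

Finally, let $\sigma_1,\sigma_2$ be geodesics between arbitrary points $a,b$ of
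$\overline\Gamma$. We may assume that they have length at least $1$, so that
they meet $\overline V$. Choose $\bar x,\bar y\in\overline V$ within $\frac12$
of $a,b$ respectively. The first point of $\sigma_i$ in $\overline V$ is within
$1$ of $a$. It is therefore within $1$ of $\bar x$, since distances in
$\overline V$ are integers. The same holds at the other end. So we can trim
$\sigma_i$ to its first and last points in $\overline V$, and add at most one
step at each end, to obtain a path from $\bar x$ to $\bar y$. This path has
excess at most $4$ and is at Hausdorff distance at most $1$ from $\sigma_i$.
Thus $\sigma_1$ and $\sigma_2$ are at Hausdorff distance at most $9R+2$, and
$\overline\Gamma$ is hyperbolic by Proposition~\ref{prop:bigon}.
\end{proof}

\end{document}
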